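\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Gpar}{G^{\mathrm{par}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Kleinian Gaskets, Julia Sets and Planar Graphs]{Kleinian gaskets, Julia sets and planar graph exteriors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lodge, Luo and Mukherjee showed that connected limit sets of kissing reflection groups are homeomorphic to Julia sets. We prove a converse: a round, geometrically finite gasket limit set without rotational symmetry is homeomorphic to a Julia set if and only if it is the limit set of a kissing reflection group. The reason is three-dimensional. For any such gasket, symmetric or not, a homeomorphism with a Julia set forces an associated $3$-manifold to be the exterior of a planar graph in $S^3$. The symmetry hypothesis is needed: we construct gasket limit sets that are homeomorphic to Julia sets and come from no reflection group.
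\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Sullivan's dictionary pairs the limit set of a Kleinian group with the Julia set of a rational map. The pairing is usually an analogy, but sometimes the two fractals are the same topological space. This was discovered for the Apollonian gasket and its relatives in \cite{LLMM23}. Lodge, Luo and Mukherjee \cite{LLM22} then treated all {\em kissing reflection groups}, the groups generated by reflections in the circles of a finite circle packing. They proved that if the limit set of such a group is connected, then it is homeomorphic to the Julia set of a critically fixed anti-rational map, and they asked for a three-dimensional interpretation of this fact. Their theorem also leaves open how far the phenomenon extends: which limit sets are Julia sets?

The question is sharpest for gaskets, whose topology determines the group up to commensurability \cite{LZ23}. A {\em Kleinian gasket} is the limit set $\Lambda$ of a geometrically finite Kleinian group such that
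\begin{itemize}
\item $\widehat\C\setminus\Lambda$ is a union of at least three disjoint open round disks, and
\item the {\em contact graph}, which has a vertex for each disk and an edge for each tangency, is connected.
\end{itemize}
Roundness is only a normalization, since every gasket limit set of a geometrically finite group is homeomorphic to a Kleinian gasket (\cite{McM90}, \cite[Corollary 2.4]{LZ24}). We write $\Aut^+(\Lambda)$ for the group of M\"obius maps preserving $\Lambda$, and call its elliptic elements {\em rotational symmetries}. Our first result is a converse to the theorem of \cite{LLM22}.

\begin{theorem}\label{thm:main}
Let $\Lambda$ be a Kleinian gasket without rotational symmetry. The following are equivalent.
\begin{enumerate}
\item $\Lambda$ is homeomorphic to the Julia set of a rational or anti-rational map.
\item $\Lambda$ is homeomorphic to the Julia set of a critically fixed anti-rational map.
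\item $\Lambda$ is the limit set of a kissing reflection group.
\end{enumerate}
\end{theorem}

In (1) nothing is assumed about the critical orbits of the map, and the homeomorphism need not be regular or respect the dynamics.

\subsection*{The three-dimensional obstruction.}
Kleinian groups in this paper may have torsion. For a geometrically finite group $G$, let $N(G)$ be the compact $3$-manifold underlying $(\Hyp^3\cup\Omega(G))/G$ with its cusps cut off. Let $\Gpar$ be the subgroup generated by the parabolic elements of $G$.

A finite piecewise linear graph $T\subseteq S^3$ is {\em planar} if it lies on a piecewise linear $2$-sphere. Its {\em exterior} $E(T)$ is obtained by removing a small ball around each vertex and a thin tube around each edge. Each tube leaves a {\em meridional annulus} in $\partial E(T)$. We say that $N(G)$ {\em is the exterior of} $T$ if some homeomorphism $N(G)\to E(T)$ carries the annular cusp cross-sections onto the meridional annuli. The next theorem has no symmetry hypothesis.

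\begin{theorem}\label{thm:planar}
Let $\Lambda$ be a Kleinian gasket that is homeomorphic to a Julia set, and let $G=\Aut^+(\Lambda)$. Then $\Gpar$ has finite index in $G$, and $N(\Gpar)$ is the exterior of a planar graph. In particular, $G$ has no rank two cusp, and every component of $\Omega(G)/G$ has genus zero.
\end{theorem}

\subsection*{Dynamically natural homeomorphisms.}
The homeomorphisms of \cite{LLM22} conjugate the anti-rational map to a map that is piecewise given by group elements. We use the following form of this property. Let $G$ be a non-elementary geometrically finite group with connected limit set $\Lambda\neq\widehat\C$. At each rank one parabolic point there are two tangent horodisks in $\Omega(G)$. A {\em cusp graph} is a finite graph $Q\subseteq\widehat\C$ whose vertices lie in distinct components of $\Omega(G)$, and each of whose edges meets $\Lambda$ exactly once, passing through a rank one parabolic point from one horodisk to the other.

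\begin{definition}\label{defn:bs}
A {\em Bowen--Series covering} for $G$ is an orientation preserving branched covering $F$ of $\widehat\C$, of degree at least two, such that $F^{-1}(\Lambda)=\Lambda$ and the following holds. There are a cusp graph $Q$ and an element $g_P\in G$ for each face $P$ of $Q$, such that $F=g_P$ on $\Lambda\cap P$, and $g_P^{-1}g_{P'}$ is parabolic or trivial whenever $P$ and $P'$ share an edge.
\end{definition}

We will show that every homeomorphism from a Julia set to a Kleinian gasket turns the rational map into a Bowen--Series covering. If this naturality is assumed, then the converse extends from gaskets to all connected limit sets.

\begin{theorem}\label{thm:dyn}
Let $G$ be a torsion-free, non-elementary, geometrically finite Kleinian group with connected limit set $\Lambda\neq\widehat\C$. The following are equivalent.
\begin{enumerate}
\item Some homeomorphism of $\widehat\C$ conjugates a rational map $R$ to a Bowen--Series covering for $G$ and carries $\mathcal J(R)$ onto $\Lambda$.
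\item $G$ admits a Bowen--Series covering.
\item $\Gpar$ has finite index in $G$, and $N(\Gpar)$ is the exterior of a planar graph.
\item A finite index subgroup of $G$ is quasiconformally conjugate to the orientation preserving subgroup of a kissing reflection group.
\end{enumerate}
\end{theorem}

The proof gives a three-dimensional interpretation of the correspondence. Regard $\widehat\C$ as the equator of $S^3$. A Bowen--Series covering $F$ with cusp graph $Q$ determines a map $\Phi:E(Q)\to N(G)$, and
\begin{equation}\label{eqn:deg}
\deg\Phi\cdot\area(\Omega(G)/G)=4\pi(\deg F-1).
\end{equation}
Thus $\Phi$ has non-zero degree, and we show that maps of non-zero degree preserve planarity.

\subsection*{New gaskets on both sides.}
There are gasket limit sets with no counterpart in rational dynamics. On the other hand, the correspondence of \cite{LLM22} does extend beyond reflection groups once rotations are allowed.

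\begin{theorem}\label{thm:ex}
There are infinitely many pairwise non-homeomorphic Kleinian gaskets of each of the following kinds.
\begin{enumerate}
\item Gaskets that are not homeomorphic to any Julia set.
\item Gaskets that are homeomorphic to the Julia set of a hyperbolic rational map, but not to the limit set of any group containing a reflection.
\end{enumerate}
\end{theorem}

By (2), the symmetry hypothesis in Theorem \ref{thm:main} cannot be removed.

\subsection*{Notes and references.}
Earlier obstructions mostly concern quasiconformal equivalence: see \cite{BLM16} for carpets and \cite{LZ24} for gaskets, and \cite{LMM26a} for Basilicas, where equivalence does occur. The paper \cite{LZ24} also shows that certain quadratic gasket Julia sets are not homeomorphic to limit sets. Our obstruction is topological and applies to all rational maps at once.

Luo and Zhang \cite{LZ23} proved that orientation preserving homeomorphisms of Kleinian gaskets are M\"obius. This extended \cite{LLMM23}, and was extended in turn by Ha\"issinsky and Luo \cite{HL26}. We need a finite version of their rigidity, which we prove directly. Luo and Ntalampekos \cite{LN24} gave a local example of a non-injective, piecewise M\"obius symmetry of a gasket.

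Piecewise M\"obius maps of limit sets go back to Nielsen and to Bowen and Series \cite{BS79}. Mj and Mukherjee \cite{MM23} used them to match limit sets of certain punctured sphere groups with polynomial Julia sets. In Theorem \ref{thm:dyn} it matters that the pieces meet at cusps, since piecewise M\"obius circle coverings exist for Fuchsian groups of every genus \cite{LMM26b}. Our planarity argument rests on a theorem of Scharlemann and Thompson \cite{ST91} and on the van Kampen--Simon invariant \cite{Tan95}.

\subsection*{Some questions.}
\begin{itemize}
\item We do not obtain a complete classification of the gaskets with rotational symmetry. For these, Theorem \ref{thm:planar} gives a necessary condition and Proposition \ref{prop:real} a sufficient one. In the examples of that proposition, the singular locus of the quotient orbifold is a cone, on one side of the sphere, over two or three vertices of the planar graph. Does every example not coming from a kissing reflection group have this form, up to commensurability?
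\item The topologically rigid limit sets of \cite{HL26} include circle packings with disconnected contact graph. Can one of these be homeomorphic to a Julia set?
\end{itemize}

\subsection*{Structure of the paper.}
In \S\ref{sec:kg} we study the contact graph of a Kleinian gasket. In \S\ref{sec:bc} we show that its branched self-coverings are Bowen--Series coverings. Theorems \ref{thm:main}, \ref{thm:planar} and \ref{thm:dyn} are proved in \S\ref{sec:pg}, and Theorem \ref{thm:ex} in \S\ref{sec:tt}.

\section{Kleinian Gaskets}\label{sec:kg}
In this section and the next, $\Lambda$ is a Kleinian gasket, $X$ is its contact graph, and $G=\Aut^+(\Lambda)$. A {\em disk} is a component of $\widehat\C\setminus\Lambda$. We identify the vertices of $X$ with disks and the edges with contact points, so that the edges at a disk $D$ are cyclically ordered along $\partial D$. A {\em corner} at $D$ is a pair of distinct edges at $D$. A cycle is {\em induced} if no two non-consecutive vertices of it are adjacent. An {\em embedding} of a subgraph $B\subseteq X$ is an injective graph homomorphism $B\to X$ that preserves the cyclic order at every vertex.

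The group $G$ is discrete. It contains the group defining $\Lambda$ with finite index, so it is geometrically finite. We use the following standard facts (see \cite[\S 2]{LZ24}).
\begin{enumerate}[label=(K\arabic*)]
\item Only finitely many disks have diameter greater than a given $\epsilon>0$. No point lies on three of the boundary circles.
\item There are finitely many $G$-orbits of disks and of contact points. The contact points are exactly the rank one parabolic points. The stabilizer $G_D$ of a disk is a Fuchsian lattice, whose cusps are the contact points on $\partial D$.
\item If $E$ is a finite set of contact points, then the diameter of $gE$ tends to $0$ as $g$ leaves every finite subset of $G$. (The orbit of a geodesic joining two parabolic points is locally finite.)
\item The reflections $r_D$ in the boundary circles generate a free product $W$ of groups of order two. If $G'$ has finite index in $G$, then $W\rtimes G'$ is a lattice in $\mathrm{Isom}(\Hyp^3)$.
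\end{enumerate}
A M\"obius map preserving each of two tangent disks is parabolic or trivial. Hence an element of $G$ is determined by its action on the three disks of a corner.

\subsection{Finite rigidity.}
Our first goal is the following statement.

\begin{prop}\label{prop:fin}
Every finite subgraph $A\subseteq X$ is contained in a finite connected subgraph $B$ such that each embedding of $B$ agrees on $A$ with an element of $G$.
\end{prop}

The proof needs two lemmas.

\begin{lemma}\label{lem:3c}
The graph $X$ is $3$-connected.
\end{lemma}
\begin{proof}
Let $\Hyp_D\subseteq\Hyp^3$ be the half-space over a disk $D$. Remove from $\Hyp^3$ an invariant family of small disjoint open horoballs at the rank two parabolic points, and call the result $Y$. By geometric finiteness, there is $r$ such that every $y\in Y$ is within distance $r$ of some $\Hyp_D$. Let $\mathcal D(y)$ be the set of disks with $d(y,\Hyp_D)\le r+1$. Outside a $G$-cocompact subset of $Y$, this set is a single disk or a pair of tangent disks. As $X$ is connected, there is $r'>r+1$ such that, for every $y$, any two disks of $\mathcal D(y)$ are joined by a path of disks satisfying $d(y,\Hyp_D)\le r'$.

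Let $\mathcal E$ be a set of at most two disks. Let $C$ be the set of points of $\Hyp^3$ at distance greater than $r'$ from $\Hyp_D$ for each $D\in\mathcal E$. It is connected, as one sees by making the two circles parallel or concentric. The boundary of each removed horoball is a Euclidean plane, and $C$ meets it in the complement of at most two round disks, which is connected. So paths in $C$ can be rerouted around the horoballs, and $C\cap Y$ is connected.

For $y\in C\cap Y$, the set $\mathcal D(y)$ lies in one component of $X\setminus\mathcal E$. This component is locally constant in $y$, hence constant. Every $\Hyp_D$ with $D\notin\mathcal E$ meets $C\cap Y$, so $X\setminus\mathcal E$ is connected.
\end{proof}

\begin{lemma}\label{lem:cpt}
\noindent
\begin{enumerate}
\item For each $\ell$, only finitely many induced cycles of length $\ell$ contain three given disks, and there are finitely many $G$-orbits of induced cycles of length $\ell$.
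\item Let $B_1\subseteq B_2\subseteq\cdots$ be subgraphs with union $X$, and let $\phi_n$ be an embedding of $B_n$. There are $g_n\in G$ such that a subsequence of $g_n\phi_n$ is eventually constant at each vertex. If $\phi_n$ is already constant at three vertices, one can take $g_n=\mathrm{id}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We first show that there is a finite set of triples of disks such that every cycle of length $\ell$ has a translate containing one of them. By (K2) we may move an edge of the cycle to one of finitely many positions. Send that contact point to $\infty$, so that its two disks bound a strip of width one. The rest of the cycle crosses the strip, so it includes a disk of diameter at least $1/\ell$. There are finitely many such disks modulo the translations in $G$, as required.

By (K1), every sequence of disks has a subsequence that is constant or shrinks to a point.

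(1) Suppose that infinitely many induced cycles of length $\ell$ contain three given disks. Pass to a subsequence in which each position is constant or shrinks. A maximal run of shrinking positions lies between two constant disks, and these must be tangent. They are not consecutive, because there is a third constant disk. This is a contradiction. The second assertion now follows from the first paragraph.

(2) Applying the first paragraph to the images of one fixed cycle, we may assume that $\phi_n$ is constant at three vertices. Pass to a subsequence in which the image of each vertex is eventually constant or shrinks. Suppose that some image shrinks, and let $C$ be a component of the subgraph spanned by the shrinking vertices. The images of all vertices of $C$ tend to the same point $p$. Each neighbor of $C$ has an eventually constant image, whose boundary contains $p$. By injectivity and (K1), $C$ has at most two neighbors. They separate $C$ from a third constant vertex, contrary to Lemma \ref{lem:3c}.
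\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fin}]
If the proposition fails, then Lemma \ref{lem:cpt}(2) yields an embedding of all of $X$ that is not induced by an element of $G$. We show that there is no such embedding.

Let $\psi$ be an embedding of $X$ fixing three vertices. By Lemma \ref{lem:cpt}(2), each vertex has a finite forward orbit. Since $\psi$ is injective, each vertex is periodic, and so $\psi$ is an automorphism. Now let $\phi$ be any embedding of $X$. The same lemma gives $i<j$ and $g\in G$ with $g\phi^j=\phi^i$ on three vertices. Then $g\phi^{j-i}$ fixes three vertices, so $\phi$ is an automorphism. Thus the embeddings of $X$ form a group $\widehat G\supseteq G$.

Suppose that $\psi\in\widehat G$ fixes the three disks of a corner. At a fixed vertex with a fixed edge, $\psi$ preserves the linear order of the other edges and has finite orbits, so it fixes them all. By connectedness, $\psi$ is the identity. Together with Lemma \ref{lem:cpt}(2), this shows that $G$ has finite index in $\widehat G$.

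Choose a finite index subgroup $G'\subseteq G$ that is normal in $\widehat G$. Each $\phi\in\widehat G$ induces an automorphism of the lattice $W\rtimes G'$ sending $r_D$ to $r_{\phi(D)}$. By Mostow--Prasad rigidity, this automorphism is conjugation by an isometry $m$. Then $m(\partial D)=\partial\phi(D)$ for all $D$, so $m$ preserves $\Lambda$ and induces $\phi$. Since $\phi$ preserves cyclic orders, $m\in G$.
\end{proof}

\subsection{An index lemma.}
We call a continuous map on $\partial D$ {\em piecewise $G$} if finitely many contact points cut $\partial D$ into arcs on each of which it agrees with an element of $G$.

\begin{lemma}\label{lem:ind}
Let $n$ be a $G$-invariant real function on corners that vanishes outside finitely many orbits. Let $\theta:\partial D\to\partial D'$ be a piecewise $G$ homeomorphism. Then the sum
$$
\sum_{\gamma}\big(n(\theta\gamma)-n(\gamma)\big)
$$
over the corners at $D$ has finitely many non-zero terms, and it equals zero.
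\end{lemma}
\begin{proof}
We may assume that $n$ is the indicator function of the orbit of a corner $\gamma_0$ at $D$. Identify each corner with the hyperbolic geodesic joining its two contact points in its disk. Let $I_1,\dots,I_k$, with $k\geq3$, be closed arcs on which $\theta$ is given by elements of $G$. Call a corner {\em crossing} if no $I_j$ contains both of its ends, and use the arcs $\theta(I_j)$ in the same way at $D'$. Non-crossing corners contribute nothing to the sum. So it suffices to show that $G\gamma_0$ contains the same finite number of crossing corners at $D$ and at $D'$.

Choose a finite-sided convex fundamental polygon $\Pi$ for $G_D$ that meets $\gamma_0$, and let $a$ be its area. Let $I$ be a boundary arc of a disk $D''\in GD$ with contact points as ends, and let $H_I\subseteq D''$ be the half-plane over $I$. Set
$$
\epsilon(I)=\sum_{g\,:\,gD=D''}\Big(\area(g\Pi\cap H_I)-a\cdot\mathbf 1[\text{both ends of $g\gamma_0$ lie in $I$}]\Big).
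$$
A term vanishes unless $g(\Pi\cup\gamma_0)$ meets the geodesic bounding $H_I$. This geodesic joins two cusps, so only finitely many terms are non-zero. Clearly $\epsilon(gI)=\epsilon(I)$ for $g\in G$.

The complement in $D$ of the half-planes $H_{I_j}$ is an ideal $k$-gon. Summing over $j$ therefore gives
$$
\sum_{j=1}^k\epsilon(I_j)=a\cdot\#\{g: gD=D,\ g\gamma_0\text{ is crossing}\}-(k-2)\pi .
$$
The corresponding formula holds at $D'$, and $\epsilon(\theta(I_j))=\epsilon(I_j)$. Hence the two counts agree.
\end{proof}

\section{Branched Coverings of Gaskets}\label{sec:bc}
We first pass from abstract homeomorphisms to homeomorphisms of the sphere.

\begin{lemma}\label{lem:ext}
Every homeomorphism $h$ from $\Lambda$ onto a subset of $\widehat\C$ extends to a homeomorphism of $\widehat\C$.
\end{lemma}
\begin{proof}
Fix a disk $D$. By Lemma \ref{lem:3c}, the union of the sets $\partial D'\setminus\partial D$ over $D'\neq D$ is connected. It is dense in $\Lambda\setminus\partial D$, so the latter is connected too. Thus $h(\partial D)$ bounds a Jordan domain $U_D$ disjoint from $h(\Lambda)$. These domains are pairwise disjoint, and their diameters tend to $0$. Extend $h$ by homeomorphisms $\overline D\to\overline{U_D}$. The result is a continuous injection of the sphere into itself, hence a homeomorphism.
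\end{proof}

The main result of this section is the following.

\begin{prop}\label{prop:bs}
Let $F$ be an orientation preserving branched covering of $\widehat\C$ of degree at least two, with $F^{-1}(\Lambda)=\Lambda$. Then $F$ is a Bowen--Series covering for $G$.
\end{prop}

The idea is to apply Proposition \ref{prop:fin} to small translates of a finite graph. The difficulty is that $F$ could have critical points on $\Lambda$. We will use Lemma \ref{lem:ind} to deal with them.

The map $F$ sends each disk $D$ properly onto a disk $F(D)$, and restricts to an orientation preserving covering $\partial D\to\partial F(D)$. We say that a subgraph of $X$ {\em lies in} a set if all of its contact points do.

\begin{lemma}\label{lem:loc}
Every $c\in\Lambda$ has a neighborhood $V$ such that, for each disk $D$, the map $F$ is injective and preserves cyclic order on $\partial D\cap V$. If $c$ is not critical, one can also arrange that $F$ induces an embedding of every connected subgraph lying in $V$.
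\end{lemma}
\begin{proof}
Let $V_0$ be a small round neighborhood of $F(c)$, and let $V_1$ be the component of $F^{-1}(V_0)$ containing $c$. For small $V$, the first assertion holds on the circles through $c$. By (K1), any other disk $D$ meeting $V$ satisfies $\overline D\subseteq V_1\setminus\{c\}$. Then $F$ is unbranched over $F(\overline D)$ within $V_1$, so it is a homeomorphism on $\overline D$.

If $c$ is not critical, then $F:V_1\to V_0$ is a homeomorphism. Each disk meets $V_0$ in a connected set, so distinct disks meeting $V_1$ have distinct images. This proves the second assertion.
\end{proof}

\begin{lemma}\label{lem:circ}
If $\partial D$ contains no critical point, then $F|_{\partial D}$ is piecewise $G$.
\end{lemma}
\begin{proof}
Choose an ideal triangulation of $D$ that is invariant under a torsion-free finite index subgroup of $G_D$, with the cusps as vertices. For each triangle $t$, let $A_t$ consist of the three edges of $X$ at the vertices of $t$. Choose $B_t\supseteq A_t$ equivariantly by Proposition \ref{prop:fin}. By (K3) and Lemma \ref{lem:loc}, $F$ embeds $B_t$ for all but finitely many $t$. For these $t$, it agrees on $A_t$ with some $g_t\in G$.

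Adjacent triangles share a corner, so they have the same $g_t$. Enclose the exceptional triangles in a finite ideal polygon. Beyond each side of the polygon $g_t$ is constant, and $F$ equals it on a dense subset of the corresponding arc.
\end{proof}

Call a path in $X$ {\em collapsing} if its ends are distinct disks with the same image under $F$.

\begin{lemma}\label{lem:col}
Let $c\in\Lambda$ be a critical point. For each $\ell$ there is a neighborhood $V$ of $c$ such that no collapsing path of length at most $\ell$ lies in $V\setminus\{c\}$. Moreover, $c$ lies on no boundary circle.
\end{lemma}
\begin{proof}
Let $\mathcal E$ be the set of disks whose closure contains $c$. By (K1), either $\mathcal E$ is empty, or it consists of two tangent disks with the same image.

Suppose that the first assertion fails, and let $\ell$ be the least length for which it does. By Lemma \ref{lem:loc}, $\ell\geq3$. Choose $V$ as in that lemma, so small that it contains no other critical point and no collapsing path of length less than $\ell$ lies in $V\setminus\{c\}$. We record two properties of $V$.
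\begin{enumerate}[label=(\alph*)]
\item A path lying in $V$ is determined by its first disk and its image.
\item Let $D\notin\mathcal E$ and $\overline D\subseteq V$. Let $D'$ be joined to $D$ by a path of length at most $\ell-2$ lying in $V\setminus\{c\}$. If $F(D)$ and $F(D')$ are adjacent, then so are $D$ and $D'$.
\end{enumerate}
Property (a) follows from Lemma \ref{lem:loc}. For (b), lift the edge between the images to an edge from $D$ to some disk $D''$. If $D''\neq D'$, these two disks are joined by a collapsing path of length less than $\ell$, which is impossible.

Take a collapsing path $D_0,\dots,D_\ell$ lying in a much smaller punctured neighborhood of $c$. By (K1), we may assume that any path of at most $\ell$ disks outside $\mathcal E$ that contains some $D_i$ has all of its closed disks inside $V$. One of $D_1,D_2$ is not in $\mathcal E$; call it $D$. By Lemmas \ref{lem:loc} and \ref{lem:circ}, $F|_{\partial D}$ is a piecewise $G$ homeomorphism.

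For a corner $\gamma$, let $n(\gamma)$ be the number of induced cycles of length $\ell$ that contain it. By Lemma \ref{lem:cpt}(1), $n$ satisfies the hypothesis of Lemma \ref{lem:ind}. We claim that
\begin{equation}\label{eqn:mon}
n(F\gamma)\geq n(\gamma)\quad\text{for every corner $\gamma$ at $D$.}
\end{equation}
Let $C$ be an induced cycle of length $\ell$ containing $\gamma$. If $C$ contained two disks of $\mathcal E$, they would be consecutive, and the rest of $C$ would be a collapsing path of length $\ell-1$ lying in $V\setminus\{c\}$. So $C$ contains at most one disk of $\mathcal E$, and it lies in $V\setminus\{c\}$. By minimality of $\ell$, its image is a cycle of length $\ell$. This image is induced by (b), and it determines $C$ by (a). This proves \eqref{eqn:mon}.

The image of $D_0,\dots,D_\ell$ is also a cycle of length $\ell$, again by minimality. It is induced, since by (b) a chord would give a shorter collapsing path. By (a), it is not the image of a cycle $C$ as above. Hence \eqref{eqn:mon} is strict for the corner of this path at $D$. This contradicts Lemma \ref{lem:ind}, and proves the first assertion.

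Finally, suppose that $\mathcal E\neq\emptyset$. Join its two disks by a path avoiding the edge $c$. This path is collapsing, and its translates under the powers of a parabolic element fixing $c$ converge to $c$. This contradicts the first assertion.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bs}]
Fix a corner $\gamma_0$ and a finite symmetric generating set $S$ of $G$. Let $A$ be the union of $\gamma_0$ and the corners $s\gamma_0$, $s\in S$, and choose $B\supseteq A$ by Proposition \ref{prop:fin}. By (K3), Lemmas \ref{lem:loc} and \ref{lem:col}, and the compactness of $\Lambda$, the map $F$ embeds $gB$ for all but finitely many $g\in G$. For these $g$, it agrees on $gA$ with some $\alpha_g\in G$.

Since $gA$ and $gsA$ share the corner $gs\gamma_0$, we have $\alpha_g=\alpha_{gs}$ whenever both are defined. The complement of a finite set in the Cayley graph has finitely many components. So $\alpha_g$ takes only finitely many distinct values $\beta_1,\dots,\beta_r$. The closed sets $\{x\in\Lambda:F(x)=\beta_i(x)\}$ cover a dense subset of $\Lambda$, hence all of it. Any two of them share at most two points. Thus $F|_\Lambda$ is locally given by an element of $G$ outside a finite set $Z$.

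Let $Q$ be the subgraph of $X$ formed by the contact points in $Z$, drawn as a cusp graph using geodesic rays in the disks. Label each point of $\Lambda\setminus Z$ by the element that gives $F$ near it. By Lemmas \ref{lem:circ} and \ref{lem:col}, $F$ is given by a single element on each component of $\partial D\setminus Q$. Label the adjacent component of $D\setminus Q$ by that element. The label is then locally constant on $\widehat\C\setminus(Q\cup Z)$.

For each face $P$ of $Q$, the set $P\setminus Z$ is connected. So it has a single label $g_P$, and $F=g_P$ on $\Lambda\cap P$. If $P$ and $P'$ share an edge, then $g_P^{-1}g_{P'}$ preserves both disks of that edge, so it is parabolic or trivial.
\end{proof}

\section{Planar Graph Exteriors}\label{sec:pg}
In this section, $G$ is any non-elementary geometrically finite group with connected limit set $\Lambda\neq\widehat\C$, and $\Omega=\Omega(G)$. We prove the following.

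\begin{prop}\label{prop:ext}
If $G$ admits a Bowen--Series covering, then $\Gpar$ has finite index in $G$, and $N(\Gpar)$ is the exterior of a planar graph. Moreover, $G$ has no rank two cusp, and each component of $\Omega/G$ has genus zero.
\end{prop}

\subsection{Maps of non-zero degree.}
We use the following planarity criterion.

\begin{theorem}[Scharlemann--Thompson \cite{ST91}]\label{thm:st}
A finite graph $T\subseteq S^3$ is planar if and only if it is abstractly planar and $\pi_1(S^3\setminus A)$ is free for every subgraph $A\subseteq T$.
\end{theorem}

\begin{lemma}\label{lem:dom}
Let $Q,T\subseteq S^3$ be finite graphs. Let $\Phi:S^3\to S^3$ be a piecewise linear map of non-zero degree with $\Phi^{-1}(T)=Q$. If $Q$ is planar, then so is $T$.
\end{lemma}
\begin{proof}
We check the two conditions of Theorem \ref{thm:st}.

{\em Freeness.} Let $A\subseteq T$ be a subgraph, and let $A'=\Phi^{-1}(A)$. For suitable regular neighborhoods, $\Phi$ restricts to a map $(E(A'),\partial E(A'))\to(E(A),\partial E(A))$ of non-zero degree. Since $A'$ is planar, $\pi_1E(A')$ is free.

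Let $S$ be a component of $\partial E(A)$, and let $K$ be the image of $\pi_1S$ in $\pi_1E(A)$. Compress $S$ in $E(A)$ as far as possible, and suppose that a surface $S_1$ of positive genus remains. By the loop theorem, $K$ is the fundamental group of the resulting compression body. So $\pi_1S_1$ is a free factor of $K$, and the composition $\pi_1S\to K\to\pi_1S_1$ has degree one. Some component $S'$ of $\partial E(A')$ maps to $S$ with non-zero degree. Hence $\pi_1S'\to K\to\pi_1S_1$ is non-zero on $H_2$. But it factors through the image of $\pi_1S'$ in $\pi_1E(A')$, which is a free group. This is a contradiction.

Thus every component of $\partial E(A)$ compresses to spheres. Since $E(A)\subseteq S^3$, it is a connected sum of handlebodies, and its fundamental group is free.

{\em Abstract planarity.} Choose coordinates in which $Q\subseteq\R^2\times\{0\}$ and $\Phi(\infty)=\infty$. Then $T\subseteq\R^3$. By Kuratowski's theorem, we must exclude a topological copy of $K_5$ or $K_{3,3}$ in $T$. Suppose that there is one, and let $Z\subseteq\R^3\times\R^3$ be the union of the products $a\times b$ over its ordered pairs of disjoint edges. It is known that $Z$ is a closed orientable surface, and that the map
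$$
Z\longrightarrow S^2,\qquad (x,y)\longmapsto\frac{x-y}{|x-y|},
$$
has odd degree. This degree is the Simon invariant, and its parity is van Kampen's count of crossings between disjoint edges; see \cite{Tan95}. Up to sign, it is the linking number of $Z$ with the diagonal $3$-sphere $\Delta$ in $S^6=(\R^3\times\R^3)\cup\{\infty\}$. So $[\Delta]$ has infinite order in $H_3(S^6\setminus Z)$.

The smash product $\Phi\wedge\Phi:S^6\to S^6$ maps $\Delta$ to itself with degree $\deg\Phi$. The sphere $\Delta$ bounds the $4$-ball
$$
B=\{(x,x+(0,0,t)): x\in\R^3,\ t\geq0\}\cup\{\infty\}.
$$
If $(\Phi(x),\Phi(y))\in Z$, then $x$ and $y$ are distinct points of $Q$, so $(x,y)\notin B$. The image of $B$ therefore misses $Z$, and $\deg\Phi\cdot[\Delta]=0$. This is a contradiction.
\end{proof}

\subsection{The three-dimensional map of a Bowen--Series covering.}
Let $F$ be a Bowen--Series covering with cusp graph $Q$. If $P$ and $P'$ share the edge through a parabolic point $p$, then $g_P^{-1}g_{P'}$ fixes $p$, by continuity. We delete the edges at which this element is trivial, and then the isolated vertices. Every vertex now has valence at least two.

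Each component $U$ of $\Omega$ is simply connected, and $U/G_U$ has finite hyperbolic area. Since $\Lambda$ is locally connected \cite{AM96}, the Riemann map of $U$ extends continuously to the circle. Let $m_U$ be the degree of $F$ on $U$.

\begin{lemma}\label{lem:rh}
The map $F$ has no critical point on $\Lambda$, and $\sum_U(m_U-1)=2\deg F-2$.
\end{lemma}
\begin{proof}
Move a point $p\in Q\cap\Lambda$ to $\infty$, so that $\Lambda$ lies in a strip. On $\Lambda$, the map $g_P^{-1}F$ is the identity near one end of the strip and a translation near the other. So $F|_\Lambda$ is injective near $p$. It is clearly injective near every other point of $\Lambda$. Since $\Lambda$ is perfect and completely invariant, it contains no critical point. The formula is then Riemann--Hurwitz.
\end{proof}

Suppose that $U$ contains a vertex of valence $k$. Its edges cut the ideal boundary of $U$ at cusps into arcs $I_1,\dots,I_k$, on which $F$ is given by elements $g_1,\dots,g_k$. Each $g_j^{-1}g_{j+1}$ preserves a horodisk in $U$. So all the $g_j$ map $U$ onto the same component $U'$, and together they define a covering between the ideal boundaries. By the argument principle, $U'=F(U)$ and this covering has degree $m_U$. In the same way, $m_U=1$ if $U$ contains no vertex.

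\subsection*{The target.}
Let $\widetilde N$ be $\Hyp^3\cup\Omega$ with an invariant family of disjoint standard cusp neighborhoods removed, so that $N(G)=\widetilde N/G$. It is contractible. Its boundary consists of a surface $U\cap\widetilde N$ for each $U$, a strip for each rank one parabolic point, and a plane for each rank two parabolic point. All these pieces are contractible.

A strip projects to an annulus unless its stabilizer contains a rotation by $\pi$. In that case we divide it invariantly into three parallel strips. The outer two project to a single annulus, and the middle one projects to a disk. We also subdivide each edge of $Q$ passing through such a parabolic point by an {\em auxiliary vertex}.

\subsection*{The map $\Phi$.}
Regard $\widehat\C\supseteq Q$ as the equator of $S^3$. The boundary of $E(Q)$ consists of a planar surface $S_v$ for each vertex and an annulus for each edge. The faces of $Q$ cut $E(Q)$ into two balls $B^+$ and $B^-$. Glue $G\times B^+$ to $G\times B^-$ by
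$$
(g,x)^+\sim(gg_P^{-1},x)^-\qquad(x\in P).
$$
The result $\widetilde E$ is a covering space of $E(Q)$ on which $G$ acts freely from the left.

Let $v$ be a vertex in the component $U$. Assign the component $gU$ to the half of $S_v$ in $\{g\}\times B^+$, and the component $gF(U)$ to the half in $\{g\}\times B^-$. These assignments agree under the gluing, since $g_PU=F(U)$ for each face $P$ at $v$. For the edge through $p$, assign in the same way the points $gp$ and $gF(p)$ to the halves of its annulus.

Map each lifted annulus equivariantly to the strip at its assigned point, respecting the product structures. At a subdivided edge, the two annuli go to the outer strips, and the surface of the auxiliary vertex goes to the middle strip. The action on $\widetilde E$ is free and the targets are contractible. So this map extends equivariantly, first sending each lift of $S_v$ into its assigned component, and then sending $\widetilde E$ into $\widetilde N$. Passing to the quotient gives a map
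$$
\Phi:(E(Q),\partial E(Q))\longrightarrow(N(G),\partial N(G)),
$$
which we may take to be piecewise linear.

\begin{lemma}\label{lem:deg}
For a suitable orientation of $E(Q)$, formula \eqref{eqn:deg} holds. In particular, $\deg\Phi\neq0$.
\end{lemma}
\begin{proof}
Orient $E(Q)$ so that the upper half of each $S_v$ projects to $\widehat\C$ preserving orientation. Let $v\in U$ be a vertex of valence $k$, and let $\kappa_v$ be the degree of $\Phi$ from $S_v$ to the truncation of $U/G_U$.

We add the cusps back and compute $\kappa_v$ using a straight map. Send the upper half of $S_v$ onto the ideal polygon in $U$ spanned by the ends of the arcs $I_j$. It has area $(k-2)\pi$. Identify $F(U)$ with $\D$, and divide the lower half of $S_v$ into $k$ triangles with a common apex. Send the $j$-th triangle to the geodesic triangle spanned by $0$ and the ends of $g_j(I_j)$, matching the upper half along the common side by $g_j$. This defines an equivariant map on the lifts of $S_v$. It is homotopic to the lift of $\Phi$ along geodesics, and the homotopy is proper in the quotient.

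If the arc $g_j(I_j)$ has length $\theta_j$, then the $j$-th triangle has signed area $\pi-\theta_j$. Also $\sum_j\theta_j=2\pi m_U$. The two halves of $S_v$ project to $\widehat\C$ with opposite orientations, so
$$
\kappa_v\cdot\area(U/G_U)=(k-2)\pi-\sum_j(\pi-\theta_j)=2\pi(m_U-1).
$$
For each component of $\Omega/G$, the sum of $\kappa_v$ over the vertices above it equals $\deg\Phi$. Summing over all vertices and applying Lemma \ref{lem:rh} gives \eqref{eqn:deg}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:ext}]
Fix a face $P_0$ and replace $F$ by $g_{P_0}^{-1}F$. Any two faces are joined by a chain of adjacent faces, so now every $g_P$ lies in $\Gpar$. The construction of $\Phi$ can then be carried out with $\Gpar$ in place of $G$, and $\Phi$ factors through the connected manifold $\widetilde N/\Gpar$. Since $\deg\Phi\neq0$, this manifold is compact. So $\Gpar$ has finite index, and we may assume that $G=\Gpar$.

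A map of non-zero degree is onto $\partial N(G)$. The image of $\partial E(Q)$ misses the rank two cusps, so there are none. Each truncated component of $\Omega/G$ receives a map of non-zero degree from some planar surface $S_v$, taking boundary to boundary. Hence it has genus zero.

Attach a $2$-handle to $N(G)$ along each of the annuli described above. The boundary of the result consists of spheres, which we fill with balls. We obtain a closed $3$-manifold $M$. In it, $N(G)$ is the exterior of a graph $T$ with one vertex in each ball and one edge through each handle. The group $\pi_1N(G)$ is a quotient of $G$, so it is generated by the images of parabolic elements. These are trivial in $\pi_1M$. By the Poincar\'e conjecture, proved by Perelman (see \cite{MT07}), $M\cong S^3$.

Extend $\Phi$ over the tubes and balls around $Q$ by coning. This gives a map $S^3\to S^3$ of non-zero degree with $\Phi^{-1}(T)=Q$. By Lemma \ref{lem:dom}, $T$ is planar. Finally, the divided strips contribute pendant edges to $T$. Deleting them does not change the exterior, and leaves one edge for each annular cusp cross-section.
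\end{proof}

\subsection{Recovering the reflection group.}
For a connected simple plane graph $\Gamma$ with at least three vertices, let $G_\Gamma$ be the kissing reflection group of a circle packing with contact graph $\Gamma$. Let $\widetilde G_\Gamma$ be its orientation preserving subgroup. We use the following results of \cite{LLM22} (Proposition 3.4, Theorems 1.4 and 2.2, and Proposition 4.10 there).
\begin{enumerate}[label=(R\arabic*)]
\item $\Lambda(G_\Gamma)$ is connected if and only if $\Gamma$ is $2$-connected.
\item $\Lambda(G_\Gamma)$ is a gasket if and only if $\Gamma$ is $3$-connected. In that case it is round for a suitable choice of the packing.
\item Suppose that $\Gamma$ is $2$-connected, and let $\rho_i$ be the reflection in the boundary of the disk $D_i$ of the packing. The map equal to $\rho_i$ on $\overline{D_i}\cap\Lambda(G_\Gamma)$ extends to a branched covering $\mathcal G_\Gamma$. This covering is topologically conjugate to a critically fixed anti-rational map, by a conjugacy taking $\Lambda(G_\Gamma)$ to the Julia set.
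\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
The implication (1)$\Rightarrow$(2) is trivial, and (2)$\Rightarrow$(3) is Proposition \ref{prop:ext}.

(3)$\Rightarrow$(4). Let $N(\Gpar)$ be the exterior of $T\subseteq S^2$. This manifold is irreducible, so $T$ is connected. The meridians of $T$ represent the distinct cusps, so they are non-trivial and no two are freely homotopic. Hence no edge of $T$ has the same face on both sides, and no two faces share two edges. The dual graph $\Gamma$ is therefore simple. It has at least three vertices, since $\Gpar$ is not cyclic.

The manifold of $\widetilde G_\Gamma$ is the double of the fundamental polyhedron of $G_\Gamma$ along its walls. So $N(\widetilde G_\Gamma)$ is also the exterior of $T$. This exterior has an orientation reversing symmetry, so the resulting homeomorphism $N(\Gpar)\to N(\widetilde G_\Gamma)$ may be taken to preserve orientation. By Marden's isomorphism theorem \cite{Mar74}, such a cusp preserving homeomorphism between geometrically finite manifolds is induced by a quasiconformal conjugacy.

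(4)$\Rightarrow$(1). By (R1), $\Gamma$ is $2$-connected. By (R3), $\mathcal G_\Gamma^2$ is conjugate to a rational map. On the limit set it equals $\rho_j\rho_i$ in the disk $\rho_i(D_j)$, for $i\neq j$. These disks form a circle packing whose reflection group has finite index in $G_\Gamma$, so its interstices lie in distinct components of the domain of discontinuity. Joining the interstices through the points of tangency gives a cusp graph. The elements on two adjacent faces differ by an element of the torsion-free group $\widetilde G_\Gamma$ that fixes a parabolic point. Thus $\mathcal G_\Gamma^2$ is a Bowen--Series covering for $\widetilde G_\Gamma$. The quasiconformal conjugacy carries it to one for $G$, after an isotopy of the cusp graph within $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Passing to the second iterate if necessary, we may assume that $\Lambda$ is homeomorphic to the Julia set of a rational map $R$. By Lemma \ref{lem:ext}, the homeomorphism extends to the sphere. By Proposition \ref{prop:bs}, it conjugates $R$ to a Bowen--Series covering for $\Aut^+(\Lambda)$. Now apply Proposition \ref{prop:ext}.
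\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The implication (3)$\Rightarrow$(2) follows from (R1) and (R3), and (2)$\Rightarrow$(1) is trivial.

Assume (1). The group $G=\Aut^+(\Lambda)$ is torsion-free. By Theorems \ref{thm:planar} and \ref{thm:dyn}, a finite index subgroup of $G$ is quasiconformally conjugate to some $\widetilde G_\Gamma$. By (R2), we may choose the packing so that $\Lambda(G_\Gamma)$ is round. The conjugacy induces an isomorphism between the lattices (K4) of the two gaskets, matching their boundary reflections. By Mostow--Prasad rigidity, $\Lambda$ is a M\"obius image of $\Lambda(G_\Gamma)$.
\end{proof}

\section{Trees of Triangulations}\label{sec:tt}
We now construct the examples of Theorem \ref{thm:ex}. A {\em block} is a $4$-connected simple triangulation of the oriented sphere. A {\em tree of blocks} is a graph $X$ built from blocks indexed by the vertices of a tree. For each edge of the tree, a face of one block is identified with a face of the other, reversing orientation. Every face of every block is used exactly once. The blocks are the maximal $4$-connected subgraphs of $X$, so each automorphism of $X$ permutes them.

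\begin{lemma}\label{lem:tree}
Let $X$ be a tree of blocks, and let $G_0$ be a group of orientation preserving automorphisms with finitely many orbits of blocks. Then $X$ is the contact graph of a Kleinian gasket $\Lambda$ on which $G_0$ acts by M\"obius maps. Every non-degenerate continuum in $\Lambda$ contains infinitely many contact points.
\end{lemma}
\begin{proof}
The blocks of a finite subtree form a simple triangulation. By the circle packing theorem, it is the contact graph of a packing that is unique up to M\"obius maps. These packings fit together into a packing with contact graph $X$, and by uniqueness $G_0$ acts on it by M\"obius maps. The stabilizers of blocks are finite, so $G_0$ has a free subgroup $G_1$ of finite index.

Choose a finite subtree containing one block from each $G_1$-orbit. Each face of its triangulation determines a {\em dual disk}, bounded by the circle through the three contact points of the face. The dual disks are disjoint, and they are paired by generators of $G_1$. A cycle transformation at a point of tangency preserves the two packing disks there, so it is parabolic. By Poincar\'e's polyhedron theorem, $G_1$ is geometrically finite, and the exterior of the dual disks is a fundamental domain in $\Omega(G_1)$.

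This domain consists of ideal polygons in the packing disks. Conversely, the limit set is the closure of the set of contact points, so it misses the open packing disks. Thus $\Omega(G_1)$ is the union of the packing disks, and $\Lambda=\Lambda(G_1)$ is a Kleinian gasket.

The closed dual disks of a large finite subtree cover $\Lambda$, have small diameter, and meet only at contact points. This proves the last assertion.
\end{proof}

\subsection{Constructing rational maps.}
Let $q:\widetilde\Gamma\to\Gamma$ be an orientation reversing, simplicial, regular branched covering between blocks. Form a tree of blocks $X(q)$ in which copies of $\Gamma$ and $\widetilde\Gamma$ alternate, each face $t$ of a copy of $\widetilde\Gamma$ being glued by $q$ to the face $q(t)$ of a copy of $\Gamma$. There is a natural map $X(q)\to\Gamma$, which we call the {\em coloring}.

The deck group of $q$ acts simply transitively on the faces of $\widetilde\Gamma$ of each color. So the color preserving isomorphism between two copies of $\Gamma$ extends, block by block, to a unique color preserving automorphism of $X(q)$. Let $G_0$ be the group of these automorphisms, and let $\Lambda(q)$ be the gasket given by Lemma \ref{lem:tree}. When $\deg q=1$, it is the limit set of a kissing reflection group.

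\begin{prop}\label{prop:real}
The gasket $\Lambda(q)$ is homeomorphic to the Julia set of a postcritically finite hyperbolic rational map.
\end{prop}

We first build a topological model. We then realize it by the method of \cite[Lemma 4.13]{LLM22}, using the following two results on Thurston maps.

\begin{theorem}[Pilgrim--Tan {\cite[Theorem 3.2]{PT98}}]\label{thm:pt}
Let $\Sigma$ be an irreducible Thurston obstruction for $F$. Let $\lambda$ be an arc joining two postcritical points, with interior disjoint from the postcritical set, that $F$ maps homeomorphically onto itself. If $\Sigma$ meets $\lambda$ minimally, then the components of $F^{-1}(\Sigma)$ isotopic to curves of $\Sigma$ miss every lift of $\lambda$ other than $\lambda$ itself.
\end{theorem}

\begin{theorem}[Rees--Shishikura; see {\cite[Theorem 1.1]{CPT12}}]\label{thm:rs}
Let $F$ be a Thurston map that is holomorphic near its critical cycles and equivalent to a hyperbolic rational map $R$. There is a continuous surjection $h:\widehat\C\to\widehat\C$ with $h\circ F=R\circ h$ that takes the critical cycles of $F$ to those of $R$. Its fibers are continua, and over the Fatou set they are points. The map $F:h^{-1}(x)\to h^{-1}(R(x))$ is injective unless $x$ is a critical point of $R$.
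\end{theorem}

\begin{proof}[Proof of Proposition \ref{prop:real}]
Write $\Lambda=\Lambda(q)$. Fix a copy $\Gamma_0$ of $\Gamma$, and let $Q$ be the union of $\Gamma_0$ and its neighboring blocks. Beyond each face $P$ of the triangulation $Q$ lies a copy $\Gamma_P$ of $\Gamma$. Let $g_P\in G_0$ carry $\Gamma_P$ to $\Gamma_0$, and set $F=g_P$ on the part of $\Lambda$ in the closed dual disk of $P$.

On the three vertices of $P$, the map $g_P$ is the coloring. So if $P$ and $P'$ share an edge, then $g_P^{-1}g_{P'}$ preserves its two disks and is parabolic or trivial. It follows that $F$ is a local homeomorphism of $\Lambda$, and an orientation preserving covering on each circle. On the contact graph, $F$ fixes $\Gamma_0$, maps $Q$ onto $\Gamma_0$, and brings every other block two steps closer to $\Gamma_0$. Thus each contact point eventually lands on one of the finitely many contact points of $\Gamma_0$, and these are fixed. By Lemma \ref{lem:tree}, we obtain:
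\begin{itemize}
\item[$(*)$] there is no non-degenerate continuum in $\Lambda$ on which all iterates of $F$ are injective.
\end{itemize}

{\em Extension to the sphere.} Let $m_D$ be the degree of $F$ on $\partial D$, and let $D$ be a disk of $\Gamma_0$. By $(*)$, we have $m_D\geq2$, and the monotone semiconjugacy from $F|_{\partial D}$ to $z^{m_D}$ is a conjugacy. Starting with these disks and pulling back, we can choose homeomorphisms $\psi_D:\overline\D\to\overline D$ for all disks so that
$$
F(\psi_D(z))=\psi_{F(D)}(z^{m_D})\qquad\text{for }|z|=1.
$$
We take $\psi_D$ conformal near $0$, and we take $\psi_D=g_P^{-1}\psi_{F(D)}$ if $D\notin Q$ lies beyond $P$. Extend $F$ over the disks by the same formula. The extension is continuous, and locally injective away from the centers $\psi_D(0)$ with $D\in Q$. So it is a branched covering. Its postcritical set consists of the centers of the disks of $\Gamma_0$. These are at least five fixed critical points, so the orbifold of $F$ is hyperbolic. They attract every point outside $\Lambda$.

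{\em Absence of obstructions.} Draw each edge of $Q$ as the union of two radii in the coordinates $\psi_D$. Then $F$ maps it homeomorphically onto the edge of $\Gamma_0$ with the same color. Suppose that $F$ has an irreducible obstruction $\Sigma$, and put it in minimal position with $\Gamma_0$. By Theorem \ref{thm:pt}, some essential curve misses all edges of $Q$ that are not in $\Gamma_0$. A block stays connected when the three edges of a face are deleted. So these edges form a connected graph containing the postcritical set, and no essential curve can miss it. This is a contradiction. By Thurston's theorem \cite{DH93}, $F$ is equivalent to a rational map $R$, which is hyperbolic.

{\em Conjugacy.} Let $h$ be given by Theorem \ref{thm:rs}. It maps $\widehat\C\setminus\Lambda$ into the Fatou set. So a fiber over a point of $\mathcal J(R)$ is a continuum in $\Lambda$ on which all iterates of $F$ are injective. By $(*)$, it is a point. Hence $h$ is a conjugacy. It matches the basins of the fixed critical points, so $h(\Lambda)=\mathcal J(R)$.
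\end{proof}

\subsection{Gaskets without reflections.}
There are infinitely many blocks with trivial automorphism group. Indeed, there are infinitely many simple triangulations with trivial automorphism group \cite{Tut80}, and their barycentric subdivisions are blocks. If the triangulation has $n>4$ vertices, then the unique $3$-coloring of the subdivision has classes of the distinct sizes $n$, $3n-6$ and $2n-4$. So every automorphism of the subdivision comes from one of the triangulation.

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $\Gamma$ be a block with trivial automorphism group.

(1) The number of faces of $\Gamma$ is even. Pair them in any way by orientation reversing maps, and glue oriented copies of $\Gamma$ into a tree of blocks according to this pairing. A free group $G_0$ acts simply transitively on the blocks. Let $\Lambda$ be the gasket given by Lemma \ref{lem:tree}. There is only one graph isomorphism between any two blocks, so every M\"obius or anti-M\"obius symmetry of $\Lambda$ belongs to $G_0$. Thus $\Lambda$ is preserved by no rotation and by no reflection. By Theorem \ref{thm:main}, it is not homeomorphic to a Julia set.

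(2) Let $q:\widetilde\Gamma\to\Gamma$ be the double cover branched over two non-adjacent vertices, with $\widetilde\Gamma$ oriented so that $q$ reverses orientation. No edge joins the two branch points, so $\widetilde\Gamma$ is simple and each of its $3$-cycles bounds a face. Hence $\widetilde\Gamma$ is a block. By Proposition \ref{prop:real}, $\Lambda(q)$ is homeomorphic to the Julia set of a hyperbolic rational map.

Since $\widetilde\Gamma$ and $\Gamma$ are not isomorphic, every automorphism of $X(q)$ permutes the copies of $\Gamma$. Since $\Gamma$ has no symmetry, it preserves their orientations. So no orientation reversing homeomorphism of the sphere preserves $\Lambda(q)$. By Lemma \ref{lem:ext}, $\Lambda(q)$ is not homeomorphic to any subset of the sphere that is invariant under a reflection.

In both cases, Lemma \ref{lem:ext} shows that the homeomorphism type of the gasket determines its contact graph, and hence $\Gamma$. So we obtain infinitely many homeomorphism types.
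\end{proof}

\end{document}
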